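\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Periodic solutions of Abreu's equation]{Periodic solutions of Abreu's equation\\ without Monge--Amp\`ere regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Sz\'ekelyhidi solved Abreu's equation with periodic right-hand side in every dimension. Their proof rests on the Caffarelli--Guti\'errez Harnack inequality and on Caffarelli's $C^{2,\alpha}$ estimate. We give a short proof that needs only linear Schauder theory. The a priori estimates come from two second-derivative tests and one rescaling.
\end{abstract}

\maketitle

\section{Introduction}

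Fix a lattice $\Lambda\subset\R^n$; \emph{periodic} means $\Lambda$-periodic. Call $u$ \emph{admissible} if
\[
u(x)=\tfrac12|x|^2+\phi(x),\qquad \phi\text{ smooth and periodic},\qquad D^2u>0 .
\]
Subscripts denote derivatives, $(u^{ij})=(D^2u)^{-1}$, and $S(u)=\sum_{i,j}(u^{ij})_{ij}$. Abreu's equation \cite{Ab} is $S(u)=A$.

\begin{thm}[Feng--Sz\'ekelyhidi \cite{FS}]\label{main}
For every $n\ge1$ and every smooth periodic $A$ with mean zero, there is an admissible $u$ with $S(u)=A$. It is unique up to an additive constant.
\end{thm}

As remarked in \cite{FS}, one can replace $\frac12|x|^2$ by any smooth $f$ with periodic positive definite Hessian. Such an $f$ is a quadratic polynomial plus a periodic function. A linear change of variables, which preserves $S$, therefore reduces this case to Theorem~\ref{main} for another lattice.

\subsection*{Previous work}
The proof in \cite{FS} is the simplest earlier one that I know. It follows the scheme of Trudinger--Wang \cite{TW} and Donaldson \cite{Do}. Two maximum principle arguments bound $\det D^2u$ from above and below. An inhomogeneous version of the Caffarelli--Guti\'errez Harnack inequality \cite{CG} then gives a H\"older bound for the determinant, and Caffarelli's theorem \cite{Caf} gives a $C^{2,\alpha}$ bound for $u$. These two deep theorems carry most of the difficulty.

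Later work offers substitutes for them, each substantial in itself. Chen and Cheng \cite{CC} estimate K\"ahler metrics of constant scalar curvature using $W^{2,p}$ estimates, Moser iteration, and the De Giorgi--Nash--Moser and Evans--Krylov theories. The preprint \cite{GV} proves a Harnack inequality for the linearized Monge--Amp\`ere equation, under geometric bounds, by Moser iteration and the John--Nirenberg inequality. Hung, Liu and Trudinger \cite{HLT} reprove the interior Hessian estimate for the Monge--Amp\`ere equation with Dini data by a three-point maximum principle.

\subsection*{What is new}
The theorem is that of \cite{FS}; the contribution here is the proof. It uses no Harnack inequality, no integral iteration, no theory of sections, and no regularity or Liouville theorem for a nonlinear equation. There are two points.
\begin{enumerate}
\item A single two-point inequality couples the equation for $u$ at one point with the equation for its Legendre transform at another. It gives both determinant bounds and also an affine invariant modulus of continuity for the determinant (Proposition~\ref{cont}). This is the main new step.
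\item Any such modulus suffices, because we estimate the affine invariant ratio $u_{\xi\xi\xi}/u_{\xi\xi}^{3/2}$ \emph{before} estimating the Hessian. Rescaling at the maximum of this ratio contradicts a computation at one point (Lemma~\ref{calabi}). The Hessian bounds then follow by integrating along periods (Proposition~\ref{apriori}).
\end{enumerate}

Several ideas are borrowed. Doubling the variables with a concave penalty is the method of Ishii and Lions \cite{IL}. Lemma~\ref{calabi} is a pointwise form of Calabi's third-derivative computation \cite{Cal}, shortened by maximizing over unit tangent vectors, a device familiar from submanifold geometry \cite{Ros}. A bound on $u_{\xi\xi\xi}/u_{\xi\xi}^{3/2}$ is the self-concordance condition of \cite{NN}. Affine blow-up arguments for Abreu's equation appear in \cite{CLS}. The identities in Section~\ref{prelim} are standard, and the continuity method in Section~\ref{end} is the one in \cite{FS}.

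\section{The equations and the linear theory}\label{prelim}

Let $S(u)=A$ and $F=-\log\det D^2u$. We sum over indices that appear both up and down. Differentiating the definition of $F$ gives
\begin{equation}\label{e1}
u^{ij}(u_k)_{ij}=-F_k .
\end{equation}
Hence $(u^{ij})_j=-u^{ia}u_{abj}u^{bj}=u^{ia}F_a$, and Abreu's equation takes the forms
\begin{equation}\label{e2}
A=(u^{ij}F_j)_i=u^{ij}(F_{ij}+F_iF_j)=e^{-F}u^{ij}(e^F)_{ij}.
\end{equation}
An admissible $u$ is uniformly convex, so its Legendre transform $v(y)=\max_x(x\cdot y-u(x))$ is smooth on $\R^n$, and $\nabla v=(\nabla u)^{-1}$. Put $G=F\circ\nabla v=\log\det D^2v$. Then $G_i\circ\nabla u=u^{ij}F_j$. Taking the divergence in $x$ gives
\begin{equation}\label{e3}
v^{ij}G_{ij}=A\circ\nabla v .
\end{equation}

We quote three linear facts, and fix $\alpha=\frac12$. In the first two, $U'\Subset U$ are balls and $(a^{ij})\ge\theta I>0$ on $U$. The constant $C$ depends only on $n,k,\theta$, the balls and a bound for $\|a^{ij}\|_{C^{k,\alpha}(U)}$, with $k=0$ in (L2).
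\begin{itemize}
\item[(L1)] If $w\in C^2(U)$ solves $a^{ij}w_{ij}=g$ with $a^{ij},g\in C^{k,\alpha}(U)$, then $w\in C^{k+2,\alpha}(U')$ and $\|w\|_{C^{k+2,\alpha}(U')}\le C(\sup_U|w|+\|g\|_{C^{k,\alpha}(U)})$ \cite[Theorems 6.2, 6.17, Problem 6.1]{GT}.
\item[(L2)] If a smooth $w$ solves $(a^{ij}w_j)_i=g$ in $U$, then $\|w\|_{C^{1,\alpha}(U')}\le C(\sup_U|w|+\sup_U|g|)$ \cite[Theorem 8.32]{GT}.
\item[(L3)] (Fredholm alternative.) Suppose a formally self-adjoint fourth-order elliptic operator on $\R^n/\Lambda$ has smooth coefficients and kernel equal to the constants. Then it is an isomorphism $C^{4,\alpha}_0\to C^{0,\alpha}_0$, where the subscript denotes mean zero.
\end{itemize}

They give the usual bootstrap. Suppose that on a ball we control $\|u\|_{C^3}$, $\sup|A|$ and a positive lower bound for $D^2u$. On smaller balls, (L2) and \eqref{e2} bound $F$ in $C^{1,\alpha}$, and then (L1) and \eqref{e1} bound $u$ in $C^{3,\alpha}$. If the derivatives of $A$ are also controlled, we can continue. A $C^{k,\alpha}$ bound on $u$ gives a $C^{k,\alpha}$ bound on $e^F$ by (L1) and \eqref{e2}, and hence a $C^{k+1,\alpha}$ bound on $u$ by (L1) and \eqref{e1}. The same iteration shows that a function $u$ with $D^2u>0$ is smooth if $u\in C^{4,\alpha}$ and $S(u)$ is smooth, or if $u\in C^{3,\alpha}$ and $F\equiv0$.

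\section{Continuity of the determinant}

\begin{prop}\label{cont}
Let $u$ be admissible with $|S(u)|\le a$. For every $\varepsilon>0$ there is a constant $C_\varepsilon=C(\varepsilon,a,\Lambda)$ such that
\[
|F(x)-F(x')|\le\varepsilon+C_\varepsilon\,(\nabla u(x)-\nabla u(x'))\cdot(x-x')\qquad\text{for all }x,x'\in\R^n.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the test function.} Let
\[
B(x,y)=u(x)+v(y)-x\cdot y\ \ge0,\qquad \delta(x,y)=F(x)-G(y).
\]
Both vanish when $y=\nabla u(x)$. For $r>0$ and $0<\sigma<1$, put
\[
K=1-\sigma^2,\qquad h=\log(1+B/r),\qquad \Phi=\delta-Kh .
\]

Choose $R$ so that every point of $\R^n$ is within $R$ of $\Lambda$. Every point is then within $R$ of a maximum point of $\phi$. Since $D^2\phi\ge-I$, this gives $\osc\phi\le R^2/2$. By the definition of $v$,
\[
B(x,y)=\tfrac12|x-y|^2+\phi(x)-\psi(y),\qquad \psi(y)=\min_z\big(\phi(z)+\tfrac12|z-y|^2\big).
\]
The function $\psi$ is periodic with values in $[\min\phi,\max\phi]$. Therefore
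\begin{equation}\label{near}
\min_{\omega\in\Lambda}B(x+\omega,y)\le R^2\qquad\text{for all }x,y .
\end{equation}
Also $\Phi(x+\omega,y+\omega)=\Phi(x,y)$ for $\omega\in\Lambda$, and $\Phi\to-\infty$ as $|x-y|\to\infty$. So $\Phi$ attains its maximum. Since $\delta$ is periodic in $x$, \eqref{near} shows that $B\le R^2$ at any maximum point.

\smallskip
\emph{Step 2: the second-derivative test.} We claim that at a maximum point $(x,y)$ of $\Phi$,
\begin{equation}\label{key}
\sigma e^{\delta/(2n)}\le1+\frac{a\,(r+B)}{nK}.
\end{equation}
Let $P=D^2u(x)^{-1/2}$ and $Q=D^2v(y)^{-1/2}$. In the coordinates $(s,t)\mapsto(x+Ps,\,y+Qt)$, consider the elliptic operator
\[
L=\sum_{i=1}^n\big(\partial_{s_i}^2+2\sigma\,\partial_{s_i}\partial_{t_i}+\partial_{t_i}^2\big).
\]
We compute at $s=t=0$, and write $p=\nabla_sh$, $q=\nabla_th$. The first-order condition gives $\nabla_sF=Kp$. So \eqref{e2} and \eqref{e3} yield
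\[
L\delta=A(x)-|\nabla_sF|^2-A(\nabla v(y))\ge-2a-K^2|p|^2 .
\]
The matrix $PQ$ is similar to $P^{1/2}QP^{1/2}$, so its eigenvalues are positive. Its determinant is $e^{\delta/2}$. By the arithmetic--geometric mean inequality,
\[
LB=2n-2\sigma\tr(PQ)\le2n\big(1-\sigma e^{\delta/(2n)}\big).
\]
Finally,
\[
Lh=\frac{LB}{r+B}-\big(|p|^2+2\sigma p\cdot q+|q|^2\big)=\frac{LB}{r+B}-K|p|^2-|\sigma p+q|^2 .
\]
In $L\Phi=L\delta-KLh$ the terms $K^2|p|^2$ cancel, leaving
\[
0\ge L\Phi\ge-2a+\frac{2nK\big(\sigma e^{\delta/(2n)}-1\big)}{r+B}.
\]
This is \eqref{key}.

\smallskip
\emph{Step 3: two choices of the parameters.} First take $\sigma=\frac12$ and $r=1$. At the maximum point $B\le R^2$, so \eqref{key} bounds $\delta$ there from above. As $\Phi\le\delta$, it bounds $\max\Phi$. Hence $\delta=\Phi+Kh\le C_0(a,\Lambda)$ wherever $B\le R^2$. By \eqref{near} and periodicity, $\delta\le C_0$ everywhere.

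Now take $\sigma=e^{-\varepsilon/(4n)}$. Since $\max\Phi\ge0$, at the maximum point we have $Kh\le\delta\le C_0$, so $r+B\le re^{C_0/K}$. Choose $r=r(\varepsilon,a,\Lambda)>0$ so small that
\[
1+\frac{a\,re^{C_0/K}}{nK}\le e^{\varepsilon/(4n)}.
\]
Then \eqref{key} gives $\delta\le\varepsilon$ at the maximum point, and so $\Phi\le\varepsilon$ everywhere. Setting $y=\nabla u(x')$ and using $Kh\le B/r$, we get
\[
F(x)-F(x')\le\varepsilon+r^{-1}B(x,\nabla u(x')).
\]
By convexity,
\[
B(x,\nabla u(x'))=u(x)-u(x')-\nabla u(x')\cdot(x-x')\le(\nabla u(x)-\nabla u(x'))\cdot(x-x').
\]
Exchanging $x$ and $x'$ completes the proof.
\end{proof}

\section{A computation at one point}

We write $u_{\xi\xi}=D^2u(\xi,\xi)$, $u_{\xi\eta\zeta}=D^3u(\xi,\eta,\zeta)$ for vectors $\xi,\eta,\zeta\in\R^n$.

\begin{lem}\label{calabi}
There is no smooth convex function $u$ near $0\in\R^n$ such that
\[
\det D^2u\equiv1,\qquad D^2u(0)=I,\qquad u_{111}(0)=1,\qquad u_{\xi\xi\xi}(x)\le u_{\xi\xi}(x)^{3/2}\ \text{ for all }x,\xi .
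\]
\end{lem}

\begin{proof}
Otherwise $Z(x,\xi)=u_{\xi\xi\xi}(x)-u_{\xi\xi}(x)^{3/2}$ has a maximum at $(0,e_1)$. Let $N=(u_{1ij}(0))$. The first- and second-order conditions in $\xi$ are
\[
Ne_1=e_1,\qquad 6N\le3(I+e_1\otimes e_1).
\]
After a rotation fixing $e_1$, we may therefore assume that $N$ is diagonal, with entries $\lambda_1=1$ and $\lambda_i\le1$. Differentiating $\log\det D^2u=0$ twice and three times in $x_1$ gives, at $0$,
\begin{equation}\label{diff}
\sum_iu_{11ii}=\sum_i\lambda_i^2,\qquad \sum_i\big(u_{111ii}-3\lambda_iu_{11ii}\big)=-2\sum_i\lambda_i^3 .
\end{equation}

For each $i$, restrict $Z$ to the line $x=te_i$, $\xi=e_1-\frac12t\lambda_ie_i$. On this line
\begin{align*}
u_{\xi\xi}&=u_{11}-t\lambda_iu_{1i}+\tfrac14t^2\lambda_i^2u_{ii},\\
u_{\xi\xi\xi}&=u_{111}-\tfrac32t\lambda_iu_{11i}+\tfrac34t^2\lambda_i^2u_{1ii}+O(t^3),
\end{align*}
with all derivatives of $u$ evaluated at $te_i$. So the $t$-derivatives at $t=0$ are
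\[
(u_{\xi\xi})'=0,\qquad (u_{\xi\xi})''=u_{11ii}-\tfrac32\lambda_i^2,\qquad (u_{\xi\xi\xi})''=u_{111ii}-3\lambda_iu_{11ii}+\tfrac32\lambda_i^3 .
\]
On each line $0\ge Z''=(u_{\xi\xi\xi})''-\frac32(u_{\xi\xi})''$. Summing over $i$ and using \eqref{diff}, we get
\[
0\ge-\tfrac12\sum_i\lambda_i^3+\tfrac34\sum_i\lambda_i^2=\tfrac14\sum_i\lambda_i^2(3-2\lambda_i)\ge\tfrac14,
\]
a contradiction.
\end{proof}

\section{The a priori estimate}

\begin{prop}\label{apriori}
If $u$ is admissible and $|S(u)|\le a$, then $C^{-1}I\le D^2u\le CI$ and $|D^3u|\le C$, where $C=C(a,\Lambda)$.
\end{prop}

\begin{proof}
Let
\[
M=M(u)=\max_{x\in\R^n,\ \xi\ne0}\ \frac{u_{\xi\xi\xi}(x)}{u_{\xi\xi}(x)^{3/2}} .
\]
The maximum is attained by periodicity. The ratio is odd in $\xi$, so $M$ also bounds its absolute value. Polarization writes $48u_{\xi\eta\zeta}$ as a signed sum of the values of the cubic form at the eight vectors $\pm\xi\pm\eta\pm\zeta$. Applying this to unit vectors for $D^2u(x)$, and noting that $8\cdot27/48<5$, we obtain
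\begin{equation}\label{polar}
|u_{\xi\eta\zeta}|\le5M\,(u_{\xi\xi}u_{\eta\eta}u_{\zeta\zeta})^{1/2}.
\end{equation}

\emph{Step 1: $M$ is bounded in terms of $a$ and $\Lambda$.} Suppose that $M\to\infty$ along a sequence of admissible functions $u$ with $|S(u)|\le a$. We suppress the index. Let the maximum be attained at $(x_0,\xi)$ with $u_{\xi\xi}(x_0)=1$. Choose a matrix $T$ with $T^{\mathsf T}D^2u(x_0)T=I$ and $Te_1=\xi$. Define
\[
\tilde u(z)=M^2\big[u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)\big],\qquad x=x_0+M^{-1}Tz .
\]
Then $\tilde u$ and $\nabla\tilde u$ vanish at $0$, and
\begin{equation}\label{norm}
D^2\tilde u(0)=I,\qquad\tilde u_{111}(0)=1,\qquad\tilde u_{\eta\eta\eta}\le\tilde u_{\eta\eta}^{3/2}\ \text{ everywhere, for all }\eta .
\end{equation}
By the chain rule, $S(\tilde u)(z)=M^{-2}S(u)(x)$ and $\log\det D^2\tilde u(z)=F(x_0)-F(x)$. So Proposition~\ref{cont} gives, for every $\varepsilon>0$,
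\begin{equation}\label{flat}
|\log\det D^2\tilde u(z)|\le\varepsilon+C_\varepsilon M^{-2}\,z\cdot\nabla\tilde u(z).
\end{equation}

The function $\tilde u$ satisfies \eqref{polar} with $1$ in place of $M$. Thus the trilinear form $D^3\tilde u$ has norm at most $5\cdot2^{3/2}<15$ wherever $D^2\tilde u\le2I$. Integrating along rays from $0$ shows that
\[
\tfrac12I\le D^2\tilde u\le\tfrac32I,\qquad|D^3\tilde u|\le15\qquad\text{for }|z|\le\tfrac1{30}.
\]
Since $S(\tilde u)$ is bounded, Section~\ref{prelim} bounds $\tilde u$ in $C^{3,\alpha}$ on the ball $|z|\le\frac1{60}$. A subsequence converges there in $C^3$ to a function $u_\infty\in C^{3,\alpha}$, which still satisfies \eqref{norm}. Letting $M\to\infty$ and then $\varepsilon\to0$ in \eqref{flat} gives $\det D^2u_\infty\equiv1$. So $u_\infty$ is smooth near $0$ by Section~\ref{prelim}. This contradicts Lemma~\ref{calabi}.

\smallskip
\emph{Step 2: the Hessian.} Fix $\xi\neq0$ and a nonzero $\omega\in\Lambda$. By \eqref{polar} and periodicity,
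\[
|\partial_\omega\log u_{\xi\xi}|\le5Mu_{\omega\omega}^{1/2},\qquad\int_0^1u_{\omega\omega}(x+t\omega)\,dt=|\omega|^2 .
\]
By Cauchy--Schwarz, the periodic function $\log u_{\xi\xi}$ has oscillation at most $5M|\omega|$ on each line parallel to $\omega$. If $\omega_1,\dots,\omega_n$ is a basis of $\Lambda$, it follows that
\[
\osc\log u_{\xi\xi}\le5M\sum_i|\omega_i| .
\]
Since $u_{\xi\xi}$ has mean $|\xi|^2$, this gives $C^{-1}I\le D^2u\le CI$. Now \eqref{polar} bounds $D^3u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

\emph{Existence.} Normalize $\phi$ to have mean zero. Let $J$ be the set of $t\in[0,1]$ for which $S(u)=tA$ has an admissible solution. Taking $\phi=0$ shows that $0\in J$.

The map $\phi\mapsto S(u)$ is smooth from the open set $\{D^2u>0\}\subset C_0^{4,\alpha}$ to $C_0^{0,\alpha}$. Its derivative at an admissible $u$ is
\[
\mathcal L\eta=-(u^{ia}\eta_{ab}u^{bj})_{ij},
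\]
which is elliptic and formally self-adjoint. Integrating over $\R^n/\Lambda$ gives $-\int\eta\,\mathcal L\eta=\int u^{ia}u^{bj}\eta_{ab}\eta_{ij}$, so the kernel of $\mathcal L$ consists of the constants. By (L3) and the implicit function theorem, the equation is solvable in $C^{4,\alpha}$ for all $t$ near a point of $J$. These solutions are smooth by Section~\ref{prelim}. Hence $J$ is open.

By Proposition~\ref{apriori} and Section~\ref{prelim}, the solutions for $t\in J$ satisfy $D^2u\ge C^{-1}I$ and $\|\phi\|_{C^k}\le C_k$ for every $k$, uniformly in $t$. By the Arzel\`a--Ascoli theorem, $J$ is closed. Therefore $1\in J$.

\smallskip
\emph{Uniqueness.} Let $u$ and $\bar u$ be admissible solutions, and let $\mu_i>0$ be the eigenvalues of $(D^2u)^{-1}D^2\bar u$. Multiply $S(u)-S(\bar u)=0$ by the periodic function $\bar u-u$ and integrate by parts twice:
\[
0=\int(u^{ij}-\bar u^{ij})(\bar u-u)_{ij}=\int\sum_i\big(\mu_i+\mu_i^{-1}-2\big).
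\]
Each summand is nonnegative, so every $\mu_i$ equals $1$. Thus $\bar u-u$ is affine and periodic, hence constant. \qed

\end{document}
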